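\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{exam}{Example}[section]
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Parshin Residues via Cutoff Functions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the first part of this note we express weighted sums of Parshin residues on a complex variety as integrals against differentials of cutoff functions. The proof is one induction with Stokes' Theorem, and the Reciprocity Law is the case in which one cutoff function is constant. In the second part we deduce Mazin's theorems: residues are integrals over iterated Leray coboundaries, and they vanish outside the flags of a Whitney stratification.
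\end{abstract}

\section{Introduction.}

Take a rational $1$-form $\omega$ on a smooth complex curve $X$, and a smooth function $\chi$ with compact support which is constant near each pole. By Stokes' Theorem,
\begin{equation}\label{curve}
\frac{1}{2\pi i}\int_X\omega\wedge d\chi=\sum_{x}\chi(x)\res_x\omega .
\end{equation}
Two classical facts are special cases. If $\chi$ is a bump function at one pole, the formula computes the residue as an average of contour integrals. If $X$ is compact and $\chi=1$, it says that the residues add up to zero.

On an irreducible variety $V$ of dimension $n$, the role of points is played by flags $F=\{V=V_n\supset\dots\supset V_0\}$ of irreducible subvarieties, $\dim V_k=k$. Each flag has finitely many branches $P$, called Parshin points. A rational $n$-form $\omega$ has a residue $\res_P\omega$ at each of them, and $\res_F\omega$ denotes their sum. We prove the following statement, which collects the main results of M.~Mazin's paper (\cite{M1}, Theorems 3.1--3.3).

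\begin{te}\label{main}
Let $\omega$ be a rational $n$-form on an irreducible complex variety $V$ of dimension $n\ge1$, possibly singular and non-compact.
\begin{enumerate}
\item {\rm (Reciprocity Law.)} Fix all members of a flag except $V_k$, where either $0<k<n$, or $k=0$ and $V_1$ is compact. As $V_k$ varies, only finitely many residues $\res_F\omega$ are non-zero, and they add up to zero.
\end{enumerate}
Now fix a Whitney stratification of $V$ by finitely many connected algebraic strata, with $\omega$ regular on the open stratum.
\begin{enumerate}
\setcounter{enumi}{1}
\item Suppose that each $V_k$ is the closure of a stratum $S_k$. Let $\Delta_F\in H_n(S_n)$ be obtained from $[V_0]$ by applying the Leray coboundary operators of the pairs $S_k<S_{k+1}$ in turn. Then
$$
\res_F\omega=\frac1{(2\pi i)^n}\int_{\Delta_F}\omega .
$$
Moreover, the standard representative $\tau_F$ of $\Delta_F$ is a disjoint union of tori $\tau_P$, one for each Parshin point of $F$, and $\res_P\omega=(2\pi i)^{-n}\int_{\tau_P}\omega$.
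\item If some $V_k$ is not the closure of a stratum, then $\res_P\omega=0$ for every Parshin point $P$ of $F$.
\end{enumerate}
\end{te}

The Reciprocity Law is due to A.~Parshin \cite{P}, A.~Beilinson \cite{B} and V.~Lomadze \cite{L}; see also \cite{Y}. Their proofs use higher local fields, and are not restricted to $\mathbb C$. Over $\mathbb C$, J.-L.~Brylinski and D.~McLaughlin \cite{BrM} obtain the residue from a class in flag-localized homology. Mazin \cite{M1} proves a relation between coboundary operators on stratified spaces, stratifies a whole tower of normalizations, and compares $\tau_F$ with tori given by local parameters. In \cite{M2} he studies the residues by resolution of singularities. Iterated residues are also compared with integrals in \cite[Section 3.1]{Me}. Finally, reciprocity laws can be viewed as the identity $\partial^2=0$ in a complex built from localization sequences, as in \cite{BO} and \cite{MY}, once the boundary maps have been identified with residues.

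Our approach is to extend (\ref{curve}) itself. Assign a number $w(X)$ to each irreducible subvariety $X$. For smooth functions $\chi_k$ taking these values in the appropriate places, we show that
\begin{equation}\label{cutoff}
\frac1{(2\pi i)^n}\int_V\omega\wedge d\chi_{n-1}\wedge\dots\wedge d\chi_0=\sum_F w(V_0)\cdots w(V_{n-1})\res_F\omega .
\end{equation}
The advantage of functions over tubes and cycles is that they pull back under any map. So singularities cause no trouble when one passes to a normalization, and no transversality has to be arranged. Both (\ref{cutoff}) and the Reciprocity Law are proved without homology groups, stratifications, traces or resolution of singularities. Mazin's relation between coboundary operators is not needed anywhere, and we do not reprove it.

The ingredients are classical. Lemmas \ref{pole} and \ref{step} are forms of J.~Leray's pole reduction and residue formula \cite{Le}. For simple poles, the second is the Cauchy--Stokes formula of B.~Khesin and A.~Rosly, whose polar homology \cite{KR} also uses the cancellation of repeated residues. Replacing iterated tubes \cite{CH} by smooth cutoff functions is M.~Passare's device from the theory of residue currents \cite{Pa}. Our weights are analogous to the selection maps of \cite{MY}.

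\begin{exam}
Let $V$ be a surface, and let $X_1,\dots,X_m$ be the curves through a point $x$ along which $V$ is singular or $\omega$ has a pole. Let $\chi_0$ be a small bump function at $x$. Then $d\chi_0$ is supported in a shell around $x$, and inside this shell the curves are disjoint. So one can choose $\chi_1$ equal to any prescribed constant $w_j$ near the part of $X_j$ in the shell. The left side of (\ref{cutoff}) is then $\sum w_j\res_{V\supset X_j\supset x}\omega$. If all $w_j=1$, one may take $\chi_1=1$, and the sum vanishes.
\end{exam}

\begin{exam}
The surface $xyz=x^3+y^3$ is parametrized by $(st,\,st^2,\,s+st^3)$. The form $\omega=\frac{dx}x\wedge\frac{dy}y=\frac{ds}s\wedge\frac{dt}t$ is regular outside the $z$-axis. The flag formed by the surface, the axis and the origin has two Parshin points, $t=0$ and $t=\infty$, with residues $1$ and $-1$. Thus part 3 of Theorem \ref{main} fails for the partition into the axis and its complement, although both pieces are smooth. The Whitney conditions are needed there.
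\end{exam}

\noindent{\bf Structure of the paper.} Section \ref{first} proves (\ref{cutoff}) and part 1 of Theorem \ref{main}. Sections \ref{nests} and \ref{cob} deduce the formula for $\res_F\omega$ in part 2. Section \ref{points} proves the statements about individual Parshin points.

\section{Cutoff functions and the Reciprocity Law.}\label{first}

Subvarieties are closed, and topological terms refer to the classical topology unless stated otherwise. ``Near $A$'' means on some open set containing $A$. A function on a variety is {\it smooth} if locally it is the restriction of a $C^\infty$ function on an ambient $\mathbb C^N$. Such functions admit partitions of unity and pull back under morphisms. Integrals over a variety are taken over any smooth dense Zariski open subset on which the integrand is defined.

\subsection{Parshin Residues Reviewed.}

Let $D$ be a prime divisor on a normal variety $W$ of dimension $n$. Since $W$ is smooth in codimension one, there are rational functions $u_1,\dots,u_{n-1},t$ which are coordinates at a general point of $D$, with $D=\{t=0\}$ there. Put $du=du_1\wedge\dots\wedge du_{n-1}$. For a rational form $\omega=f\,du\wedge dt$, expand $f=\sum_{j\ge -m} f_j(u)t^j$ and set
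$$
\Res_D\omega=f_{-1}\,du .
$$
This is a rational form on $D$, because $(j+m)!\,f_j=\partial_t^{j+m}(t^mf)|_D$. We call a form {\it exact} if it is the differential of a rational form.

\begin{lem}\label{pole}
The map $\Res_D$ sends exact forms to exact forms. Every $\omega$ can be written as
$$
\omega=d\eta+\theta\wedge\frac{dt}t,
$$
with $\eta,\theta$ rational and $\theta$ regular at a general point of $D$. For any choice of coordinates, $\Res_D\omega$ equals $\theta|_D$ modulo exact forms.
\end{lem}

\begin{proof}
For any rational $a$ we have $(\partial_ta)_{-1}=0$ and $(\partial_{u_j}a)_{-1}=\partial_{u_j}(a_{-1})$. This gives the first claim. The forms $(\partial_ta)\,du\wedge dt$ are exact, so the identity
$$
\frac g{t^{m+1}}=\frac{\partial_tg}{m\,t^m}-\partial_t\Big(\frac g{m\,t^m}\Big),\qquad m\ge1,
$$
lowers the order of the pole modulo exact forms until it is simple. Finally, if $(u',t')$ are other coordinates, then $dt/t-dt'/t'$ is regular at a general point of $D$. So $\theta\wedge dt/t$ has residue $\theta|_D$ in these coordinates too.
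\end{proof}

\begin{df}
A {\it Parshin point} $P$ of $V$ is a chain $W_n\leftarrow\dots\leftarrow W_0$, where $W_n$ is the normalization of $V$ and $W_{k-1}$ is the normalization of a prime divisor $D_{k-1}\subset W_k$. Its flag consists of the images of the finite maps $W_k\to V$. The {\it residue} at $P$ is the number
$$
\res_P\omega=\Res_{D_0}\cdots\Res_{D_{n-1}}\omega .
$$
\end{df}

By Lemma \ref{pole}, the coordinates may be chosen arbitrarily at each step, and any intermediate form may be changed by an exact one. Using one system of local parameters for all the steps gives the definition in \cite{M1}.

\subsection{The Cutoff Formula.}

We begin with a single step.

\begin{lem}\label{step}
Let $\omega$ be a rational $n$-form on a normal irreducible variety $W$ of dimension $n$. Let $D_1,\dots,D_l$ be distinct prime divisors which include all its poles. There are a subvariety $B\supset\operatorname{Sing}W$ of codimension at least $2$, and forms $\omega_j$ equal to $\Res_{D_j}\omega$ modulo exact forms, such that
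$$
\int_W\omega\wedge d\beta=2\pi i\sum_j\int_{D_j}\omega_j\wedge\beta
$$
for every smooth $(n-1)$-form $\beta$ which has compact support in $W\setminus B$ and is closed near $\bigcup D_j$.
\end{lem}

\begin{proof}
For each $j$ write $\omega=d\eta_j+\theta_j\wedge dt_j/t_j$ by Lemma \ref{pole}, and put $\omega_j=\theta_j|_{D_j}$. Choose a smooth Zariski open set $O_j$ which meets $D_j$ and misses the other divisors in the list. Shrink it so that $\theta_j$ and $t_j$ are regular on it, $dt_j\ne0$, $t_j$ vanishes exactly on $D_j$, and $\eta_j$ is regular off $D_j$. Let $O_0$ be the smooth part of $W\setminus\bigcup D_j$, and let $B$ be the complement of $O_0\cup\dots\cup O_l$.

In a partition of unity on $W\setminus B$ subordinate to this cover, each function is locally constant near the divisors. So we may assume that $\beta$ is supported in one $O_j$. If $j=0$, both sides vanish by Stokes' Theorem. If $j>0$, then $d\beta$ has compact support in $O_j\setminus D_j$, so $\int d\eta_j\wedge d\beta=0$. For small $\delta$, Stokes' Theorem on $\{|t_j|\ge\delta\}$ gives
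$$
\int\theta_j\wedge\frac{dt_j}{t_j}\wedge d\beta=\int_{|t_j|=\delta}\theta_j\wedge\beta\wedge\frac{dt_j}{t_j},
$$
with $t_j$ running counterclockwise. As $\delta\to0$, the right side tends to $2\pi i\int_{D_j}\omega_j\wedge\beta$.
\end{proof}

\noindent{\bf Notation.} Let $\chi_0,\dots,\chi_{n-1}$ be smooth functions on $V$. Put
$$
\alpha_k=d\chi_{k-1}\wedge\dots\wedge d\chi_0,\qquad \alpha_0=1 .
$$
Let $\Sigma_k$ be the closed set of points near which none of $\chi_0,\dots,\chi_{k-1}$ is constant. Thus $V=\Sigma_0\supset\Sigma_1\supset\dots$, and $\alpha_k$ vanishes outside $\Sigma_k$.

\begin{te}\label{formula}
Given $V$ and $\omega$, there is a finite family $\mathcal E$ of irreducible subvarieties of dimension less than $n$ with the following properties.
\begin{enumerate}
\item $\res_P\omega=0$ unless the members $V_0,\dots,V_{n-1}$ of the flag of $P$ belong to $\mathcal E$.
\item Formula (\ref{cutoff}) holds for any weights $w$ and smooth functions $\chi_k$ such that $\chi_0$ has compact support and
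\begin{equation}\label{adapted}
\chi_k=w(X)\ \text{ near }\ \Sigma_k\cap X\qquad\text{for all }X\in\mathcal E,\ k=\dim X .
\end{equation}
\end{enumerate}
\end{te}

\begin{proof}
We use induction on $n$. For $n=0$ both sides of (\ref{cutoff}) are the number $\omega$. For $n>0$, apply Lemma \ref{step} to the normalization $p:W\to V$, and let $\mathcal E_j$ be the family given by induction for $(D_j,\omega_j)$. Let $\mathcal E$ consist of the images of the $D_j$, of the components of $B$, and of the members of the $\mathcal E_j$. Since $p$ is finite, taking images preserves dimensions.

A Parshin point of $V$ is a prime divisor $D\subset W$ together with a Parshin point of $D$. If $D$ is not one of the $D_j$, then $\Res_D\omega=0$. This gives property 1.

By (\ref{adapted}), $\Sigma_k$ misses all members of $\mathcal E$ of dimension less than $k$. Hence the pullback $\beta$ of $\chi_{n-1}\alpha_{n-1}$ to $W$ has compact support disjoint from $B$, and $d\beta=\alpha_n$ vanishes near the $D_j$. Also, $\beta=w(p(D_j))\,\alpha_{n-1}$ on $D_j$. By Lemma \ref{step},
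$$
\int_V\omega\wedge\alpha_n=2\pi i\sum_jw(p(D_j))\int_{D_j}\omega_j\wedge\alpha_{n-1}.
$$
The pullbacks of $\chi_0,\dots,\chi_{n-2}$ to $D_j$ satisfy (\ref{adapted}) for the family $\mathcal E_j$ and the weights $w\circ p$. So the induction hypothesis evaluates each integral on the right, and the result is (\ref{cutoff}).
\end{proof}

\subsection{The Reciprocity Law.}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Finiteness follows from property 1 of Theorem \ref{formula}. That theorem remains true if $\mathcal E$ is enlarged, so assume that $\mathcal E$ contains the components of the intersection of any two of its members. Suppose $\chi_0,\dots,\chi_{j-1}$ satisfy (\ref{adapted}). Then the closed sets $\Sigma_j\cap X$, for $X\in\mathcal E$ of dimension $j$, are pairwise disjoint, and so a suitable $\chi_j$ exists. Thus, for any weights, the functions can be chosen one after another.

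Let $0<k<n$. Give weight $1$ to the fixed members $V_j$ and to all subvarieties of dimension $k$, and weight $0$ to everything else. The right side of (\ref{cutoff}) is the sum in question. We may take $\chi_k=1$, and then the left side is zero.

Let $k=0$ and let $V_1$ be compact. Give weight $1$ to the fixed members $V_j$ and to the points of $V_1$, and weight $0$ to everything else. Choose $\chi_0$ equal to $1$ near the whole of $V_1$. If $n=1$, then $d\chi_0=0$. If $n>1$, then $\Sigma_1\cap V_1$ is empty, and we may take $\chi_1=0$. Again the left side is zero.
\end{proof}

\section{Application to Coboundary Operators.}

\subsection{Cutoff Functions for a Single Flag.}\label{nests}

From now on the flag $F$ is fixed.

\begin{df}
A {\it nest} along $F$ consists of closed sets
$$
V=K_0\supset L_0\supset K_1\supset L_1\supset\dots\supset L_{n-1}\supset K_n,
$$
with $L_0$ compact, and of smooth functions $\chi_0,\dots,\chi_{n-1}$. Writing $C_k=K_k\cap V_k$, we require for $k<n$ that
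$$
C_k\subset L_k\setminus K_{k+1},\qquad \chi_k=1\text{ near }L_k\setminus K_{k+1},\qquad \chi_k=0\text{ near }K_k\setminus L_k .
$$
A statement holds for {\it thin} nests if it holds whenever each $L_k$ lies in a small enough neighborhood of the compact set $C_k$. This neighborhood may depend on the sets chosen before $L_k$.
\end{df}

In any nest $\Sigma_k\subset K_k$. So $\alpha_k$ is supported in $K_k$, and $\chi_k\alpha_k$ is supported in $L_k$.

\begin{lem}\label{avoid}
If a subvariety $X$ does not contain $V_k$, then $L_k\cap X=\emptyset$ for thin nests.
\end{lem}

\begin{proof}
It is enough to show that $C_k$ misses $X$, which is clear for $k=0$. For $k>0$ we have $\dim(X\cap V_k)<k$, so $X\cap V_k\subset V_{k-1}\cup X'$ for a subvariety $X'$ not containing $V_{k-1}$. The set $K_k$ misses $V_{k-1}$ by the definition of a nest, and misses $X'$ by induction.
\end{proof}

Give weight $1$ to the members of $F$ and weight $0$ to all other subvarieties. By Lemma \ref{avoid}, a thin nest satisfies (\ref{adapted}). So for thin nests Theorem \ref{formula} reads
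\begin{equation}\label{single}
\res_F\omega=\frac1{(2\pi i)^n}\int_V\omega\wedge\alpha_n .
\end{equation}

\subsection{Residues as Integrals over Coboundaries.}\label{cob}

We first recall the definition of $\Delta_F$. A Whitney stratification admits {\it control data} \cite{Ma}. For each stratum $S$ these are an open neighborhood $U_S\subset V$, a continuous retraction $\pi_S:U_S\to S$, and a continuous function $\rho_S\ge0$ on $U_S$ with zero set $S$. We shrink and rescale them as in \cite{M1}, and write $U_k,\pi_k,\rho_k$ for the data of $S_k$. Only the following properties are used, and any choice of control data is allowed.
\begin{enumerate}
\item[(a)] $U_k\cap V_{k+1}\subset S_k\cup S_{k+1}$.
\item[(b)] The map $(\pi_k,\rho_k):U_k\to S_k\times[0,\infty)$ is proper. It restricts to a smooth fibration $U_k\cap S_{k+1}\to S_k\times(0,\infty)$, whose fiber is a finite union of circles.
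\item[(c)] For $j<k$, $\rho_j\circ\pi_k=\rho_j$ wherever both sides are defined.
\end{enumerate}

The {\it coboundary operator} sends a cycle $Z$ in $S_k$ to the cycle $\pi_k^{-1}(Z)\cap\{\rho_k=1\}$ in $S_{k+1}$. Put $T_0=V_0$ and $T_{k+1}=S_{k+1}\cap\pi_k^{-1}(T_k)$, an open subset of $S_{k+1}$. Define functions on $T_{k+1}$ by $r_k=\rho_k$ and by pulling back $r_0,\dots,r_{k-1}$ from $T_k$. By (b),
$$
(r_0,\dots,r_{k-1}):T_k\to(0,\infty)^k
$$
is a proper submersion. For $s\in(0,\infty)^n$, let $\tau_k(s)$ be its fiber over $(s_0,\dots,s_{k-1})$. Then $\tau_F=\tau_n(1,\dots,1)$, and every $\tau_n(s)$ represents $\Delta_F$. The orientation of $\tau_n(s)$ is given by local coordinates $\vartheta_0,\dots,\vartheta_{n-1}$ along the successive circles, chosen so that $(r_0,\vartheta_0,\dots,r_k,\vartheta_k)$ gives the complex orientation of $S_{k+1}$.

\begin{proof}[Proof of the formula for $\res_F\omega$ in Theorem \ref{main}, part 2]
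We build a thin nest for which (\ref{single}) is an average of integrals over the $\tau_n(s)$. Choose small positive numbers $\epsilon_0,\epsilon_1,\dots$ in turn, and put
$$
L_k=\pi_k^{-1}(C_k)\cap\{\rho_k\le2\epsilon_k\},\qquad K_{k+1}=L_k\cap\{\rho_k\ge\epsilon_k\}.
$$
By (a) and induction, $C_k=\{y\in T_k:\epsilon_j\le r_j(y)\le2\epsilon_j\text{ for }j<k\}$. By (b), $L_k$ is compact and shrinks to $C_k$ as $\epsilon_k\to0$.

We claim that there are open sets $N_k\subset U_k$ with
$$
L_k=K_k\cap N_k\cap\{\rho_k\le2\epsilon_k\}.
$$
Take $N_0=U_0$. If the claim holds below $k$, then $K_k$ is the subset of $O=N_0\cap\dots\cap N_{k-1}$ where $\epsilon_j\le\rho_j\le2\epsilon_j$ for all $j<k$. Let $N_k=O\cap\pi_k^{-1}(O)$, a neighborhood of $C_k$. By (c), a point $y\in N_k$ lies in $K_k$ exactly when $\pi_k(y)\in C_k$. So the claim holds as soon as $\epsilon_k$ is so small that $L_k\subset N_k$. It also follows from (c), by induction on $k$, that $r_j=\rho_j$ on $C_k$ for $j<k$.

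Fix a smooth function $h$ on $\mathbb R$, equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. By a partition of unity, there is a smooth function $\chi_k$ on $V$ equal to
\begin{itemize}
\item $1$ near $L_k\cap\{\rho_k\le\epsilon_k\}$,
\item $0$ near $K_k\setminus(N_k\cap\{\rho_k<2\epsilon_k\})$,
\item $h(r_k/\epsilon_k)$ near $K_n=C_n$.
\end{itemize}
Indeed, the three sets are closed, the first two are disjoint, and they meet the third only where $r_k=\epsilon_k$ and $r_k=2\epsilon_k$ respectively.

We have obtained a thin nest. The form $\alpha_n$ is supported in $C_n$, so Fubini's Theorem gives
\begin{equation}\label{fubini}
\int_V\omega\wedge\alpha_n=\int_{(0,\infty)^n}\Big(\int_{\tau_n(s)}\omega\Big)\prod_k\frac{-h'(s_k/\epsilon_k)}{\epsilon_k}\,ds=\int_{\Delta_F}\omega .
\end{equation}
For the sign, note that $d\vartheta_0\wedge\dots\wedge d\vartheta_{n-1}\wedge\alpha_n=\bigwedge_k(-d\chi_k\wedge d\vartheta_k)$. Now apply (\ref{single}).
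\end{proof}

\subsection{Individual Parshin Points.}\label{points}

Let $Y_n$ be the normalization of $V$. For $k<n$, let $Y_k$ be the disjoint union of the normalizations of the prime divisors of $Y_{k+1}$ lying over $V_k$. We have finite maps $p_k:Y_k\to V_k$ and $q_k:Y_k\to Y_{k+1}$, and $Y_0$ is the set of Parshin points of $F$. We say that $q_k$ is {\it bijective over} a set $C\subset V_k$ if it maps $p_k^{-1}(C)$ bijectively onto $p_{k+1}^{-1}(C)$. This holds for a dense Zariski open subset of $V_k$.

\begin{df}
A {\it labelling} of a nest consists of locally constant maps $\lambda_0,\dots,\lambda_n$ with values in $Y_0$. Here $\lambda_0$ is the identity of $Y_0$, $\lambda_{k+1}$ is defined near $p_{k+1}^{-1}(L_k)\subset Y_{k+1}$, and $\lambda_{k+1}\circ q_k=\lambda_k$ on $p_k^{-1}(C_k)$.
\end{df}

\begin{lem}\label{label}
For any labelling of a thin nest and any $P\in Y_0$,
$$
\res_P\omega=\frac1{(2\pi i)^n}\int_{\lambda_n=P}\omega\wedge\alpha_n .
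$$
\end{lem}

\begin{proof}
Put $\omega_n=\omega$. Given $\omega_{k+1}$, apply Lemma \ref{step} on each component of $Y_{k+1}$, including in the list all divisors over $V_k$. This defines a form $\omega_k$ on $Y_k$, and $\omega_0(P)=\res_P\omega$. By Lemma \ref{avoid}, $L_k$ misses the images of $B$ and of the other divisors in the list.

Let $e_k$ be the indicator function of $\{\lambda_k=P\}$. The form $\beta=e_{k+1}\chi_k\alpha_k$ on $Y_{k+1}$ is smooth and supported in $p_{k+1}^{-1}(L_k)$. It satisfies $q_k^*\beta=e_k\alpha_k$, and $d\beta=e_{k+1}\alpha_{k+1}$ vanishes near the divisors. Therefore
$$
\int_{Y_{k+1}}e_{k+1}\,\omega_{k+1}\wedge\alpha_{k+1}=2\pi i\int_{Y_k}e_k\,\omega_k\wedge\alpha_k .
$$
Combine these equalities for $k=n-1,\dots,0$.
\end{proof}

The next lemma is the consequence of the Whitney conditions that we need. The idea of lifting the retractions to the normalizations comes from \cite{M1}. We use two standard facts (see \cite{GR}): a connected normal complex space stays connected when a nowhere dense analytic subset is removed, and a holomorphic homeomorphism of a reduced complex space onto a manifold is biholomorphic.

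\begin{lem}\label{cover}
Let $k<n$, and suppose that $V_k,\dots,V_n$ are the closures of strata $S_k,\dots,S_n$. Then $p_k$ is a covering over $S_k$, and $q_k$ identifies $p_k^{-1}(S_k)$ with $p_{k+1}^{-1}(S_k)$. Moreover, $\pi_k$ lifts to a retraction $\tilde\pi_k:p_{k+1}^{-1}(U_k)\to p_k^{-1}(S_k)$, and $(\tilde\pi_k,\rho_k\circ p_{k+1})$ is a fibration over $p_k^{-1}(S_k)\times(0,\infty)$ whose fiber is one circle.
\end{lem}

\begin{proof}
By descending induction, $p=p_{k+1}$ is a covering over $S_{k+1}$; to start, $p_n$ is an isomorphism over $S_n$. Let $G\subset S_k$ be an open ball and $M=p^{-1}(\pi_k^{-1}(G))$. By (a) and (b), $M\setminus p^{-1}(G)$ is a finite disjoint union of copies of $G\times(0,\infty)\times S^1$, with $\pi_k\circ p$ and $\rho_k\circ p$ as the first two coordinates. Since $M$ is normal, each connected component $M'$ of $M$ contains exactly one copy, as a dense subset.

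Let $G_\delta\subset G$ be closed balls shrinking to their center $x$. The set $M'\cap p^{-1}(x)$ is the decreasing intersection of the closures of the sets $G_\delta\times(0,\delta]\times S^1$. These closures are connected, and compact by (b). So $M'\cap p^{-1}(x)$ is non-empty and connected. Being finite, it is one point.

Thus $p:M'\cap p^{-1}(G)\to G$ is a proper holomorphic bijection, and hence biholomorphic. It follows that $p^{-1}(S_k)$ is a $k$-dimensional manifold covering $S_k$, so normalization does not change it. Finally, let $\tilde\pi_k(y)$ be the unique point of $p^{-1}(S_k)$ which lies in the same connected component of a fiber of $\pi_k\circ p$ as $y$. The description of $M'$ gives the remaining claims.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}, part 2]
Use the nest of Section \ref{cob}, with the labelling $\lambda_{k+1}=\lambda_k\circ\tilde\pi_k$. Then $\lambda_n$ is defined on all of $T_n$. By Lemma \ref{cover}, $p_{k+1}^{-1}(\tau_{k+1}(s))$ is a circle bundle over $p_k^{-1}(\tau_k(s))$. So the sets $\tau_P(s)=\tau_n(s)\cap\{\lambda_n=P\}$ are exactly the connected components of $\tau_n(s)$, and they vary by isotopy with $s$. Lemma \ref{label} and the computation (\ref{fubini}), restricted to $\{\lambda_n=P\}$, give $\res_P\omega=(2\pi i)^{-n}\int_{\tau_P(s)}\omega$.

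To see that these components are tori, take $s=(\epsilon_0,\dots,\epsilon_{n-1})$. Let $u$ be a rational function on $Y_{k+1}$ with a simple zero along each divisor over $V_k$. By Lemma \ref{avoid}, near $p_{k+1}^{-1}(L_k)$ the variety $Y_{k+1}$ is smooth and $u$ is a reduced equation of $p_{k+1}^{-1}(V_k)$. A small punctured neighborhood $G_\delta\times(0,\delta]\times S^1$ therefore contains a loop on which $u$ has winding number $1$. Hence $u/|u|$ has degree $\pm1$ on the circles. So each of our circle bundles is orientable with zero Euler class, and is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Let $m<n$ be the largest index for which $V_m$ is not the closure of a stratum. Choose $\chi_0,\chi_1,\dots$ in turn, with $\chi_k$ equal to $1$ near $V_k$ and supported in a small enough neighborhood of $V_k$. The rules
$$
L_k=K_k\cap\supp\chi_k,\qquad K_{k+1}=L_k\cap\supp(1-\chi_k)
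$$
define a thin nest. Define larger sets $K'_k$ and $L'_k$ by the same rules, with the one exception $K'_{m+1}=L_m$. Put $C'_k=K'_k\cap V_k$.

We claim that $C'_k\subset S_k$ for $k>m$. The subvariety $V_{m+1}\setminus S_{m+1}$ is a union of strata of dimension at most $m$, so it does not contain $V_m$. By Lemma \ref{avoid} it misses $L_m$, which is the case $k=m+1$. If $C'_k\subset S_k$, we choose $\chi_k$ so that $L'_k\subset U_k$. Since $K'_{k+1}$ misses $V_k$, (a) gives $C'_{k+1}\subset S_{k+1}$.

It follows that $q_k$ is bijective over the compact set $C'_k$: by Lemma \ref{avoid} for $k\le m$, and by Lemma \ref{cover} for $k>m$. So a locally constant map $\lambda_k$ on $p_k^{-1}(C'_k)$ can be transferred to $p_{k+1}^{-1}(C'_k)$, and then extended as a locally constant map to a neighborhood of this compact set. We choose $\chi_k$ so that this neighborhood contains $p_{k+1}^{-1}(L'_k)$. The result is a labelling of the nest in which $\lambda_n$ is defined near the whole compact set $K'_n\subset S_n$.

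Let $e_n$ be the indicator function of $\{\lambda_n=P\}$. The form
$$
\gamma=e_n\,d\chi_{n-1}\wedge\dots\wedge d\chi_{m+1}\wedge\chi_m\alpha_m
$$
is smooth and supported in $K'_n$, and $d\gamma=\pm e_n\alpha_n$. Since $\omega$ is regular on $S_n$, Stokes' Theorem gives $\int\omega\wedge d\gamma=0$. By Lemma \ref{label}, $\res_P\omega=0$.
\end{proof}

\end{document}
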